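\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\maj}{\operatorname{maj}}

\title{\bf Maximal Condorcet Domains and\\ Their Median Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Puppe and Slinko proved that the graphs of closed Condorcet domains are exactly the median graphs. They determined the maximal domains whose graph is a tree, and asked which median graphs belong to maximal domains in general.

We characterize maximality for all closed Condorcet domains by three local conditions, which can be checked in polynomial time. The proof classifies the edges of a maximal domain: each edge either exchanges two blocks of alternatives or rearranges at least four blocks by a simple permutation.

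We then prove that it is NP-complete to decide whether a median graph is the graph of a maximal Condorcet domain, even for distributive lattices of bounded degree. Thus these graphs have no efficiently testable characterization unless $\mathrm{P}=\mathrm{NP}$.

Finally, we show that a maximal Condorcet domain can have any number of orders except $3$, $5$ and $6$. The sizes that occur for infinitely many numbers of alternatives are $4$ and all integers from $8$ on.

\medskip
\noindent{\bf JEL Classification:} D71, C63

\noindent{\bf Keywords:} Maximal Condorcet domains, median graphs, simple permutations, reduced words, distributive lattices, NP-completeness.

\section{Introduction}

A Condorcet domain is a set of linear orders on which majority voting never produces a cycle. Since the property passes to subsets, the theory is largely concerned with the domains that are maximal under inclusion; see \citet{PS24} for a survey. Every maximal domain is closed, that is, it contains the majority relation of any three of its orders. \citet{PS19} showed that every closed Condorcet domain carries a median graph and that every median graph arises in this way. For maximal domains they settled the case of trees: the tree must be a chain, and a `pairwise concatenation' condition decides which chains of orders are maximal. They left open the problem of characterizing the median graphs of all maximal domains.

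Later work has dealt with special classes. \citet{SWW21} described the maximal domains with a chain as graph explicitly, and \citet{KS23} studied symmetric maximal domains. The result closest to ours is due to \citet{GP26}. They give a criterion for the maximality of a closed domain that is {\em connected} (every edge of its graph reverses just one pair of alternatives) and {\em ample} (every pair is ranked in both ways). For at most seven alternatives, all maximal domains were listed by computer by \citet{ALLMR25}.

The present paper treats arbitrary maximal domains. We first show that a closed Condorcet domain is maximal if and only if three local enlargements are impossible: subdividing an edge, completing two adjacent edges to a $4$-cycle, and attaching a pendant edge. Each is excluded by an explicit condition, so maximality can be tested in polynomial time, without inspecting the orders outside the domain. The main step is a classification of the edges of a maximal domain, based on the decomposition theorem of \citet{Gallai67}. This classification also yields the description of indecomposable symmetric domains conjectured by \citet{KS23}.

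We then turn to the problem of Puppe and Slinko, in which only the graph is given. Even decidability is not obvious here, because the $4$-cycle alone is the graph of maximal domains on arbitrarily many alternatives \citep{Raynaud81,DK13}. We show that polynomially many alternatives always suffice, and that the problem is NP-complete. So a graph of a maximal domain always has a short certificate, namely an assignment of orders satisfying our three conditions. But there is no polynomial-time test for these graphs unless $\mathrm{P}=\mathrm{NP}$, and no description by short, efficiently verifiable obstructions unless $\mathrm{NP}=\mathrm{coNP}$.

The number of vertices, by contrast, can be described completely. \citet{ALLMR25} asked whether maximal domains of size $9$ exist for infinitely many numbers of alternatives and, more generally, which sizes have this property. We show that these sizes are $4$ and all $t\ge 8$. The sizes $1$, $2$ and $7$ each occur for a single number of alternatives, and $3$, $5$ and $6$ never occur.

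Section~2 collects the tools. Section~3 classifies the edges and characterizes maximality. Section~4 proves NP-completeness, and Section~5 determines the possible sizes. The appendix contains the proof of the bound on the number of alternatives.

\section{Closed Condorcet Domains as Colored Median Graphs}

In this section we fix terminology and state the known results that we use. The three lemmas are elementary, and we claim no novelty for them.

\subsection{Colors}

Let $X$ be a finite set of alternatives. A {\em domain} $\cd$ is a non-empty set of strict linear orders on $X$. We write $\bar R$ for the reverse of $R$, and $\maj(R,S,T)$ for the majority relation of three orders. The domain is a {\em Condorcet domain} if $\maj(R,S,T)$ is a linear order for all $R,S,T\in\cd$. Equivalently, its restriction to three alternatives never contains a cyclic triple $xyz$, $yzx$, $zxy$. It is {\em closed} if $\maj(R,S,T)$ always belongs to $\cd$, and {\em maximal} if no Condorcet domain on $X$ properly contains it. These definitions are equivalent to the usual ones with arbitrarily many voters \citep{PS19}.

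An order is {\em between} $R$ and $S$ if it agrees with them on all pairs on which they agree. The graph $\Gamma_\cd$ joins two orders of $\cd$ if no third order of $\cd$ is between them. A connected graph is {\em median} if for any three vertices exactly one vertex lies on a shortest path between each two of them.

\begin{theorem}[\citealp{PS19}]\label{thm:PS}
Every Condorcet domain is contained in a closed one. If $\cd$ is closed, then $\Gamma_\cd$ is a median graph, and an order of $\cd$ is between two others if and only if it lies on a shortest path joining them.
\end{theorem}

A {\em split} of a median graph is a partition of its vertices into two non-empty geodesically convex sets, its {\em sides}. Two splits {\em cross} if each side of one meets each side of the other. The {\em carrier} $\cn_H$ of a split $H$ is the set of endpoints of the edges that it cuts. The following facts are standard \citep{Mulder80,KM99}.

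\begin{itemize}
\item[(F1)] Every edge is cut by exactly one split. A vertex lies on a shortest path between $u$ and $v$ if and only if no split separates it from both.
\item[(F2)] Two splits cross if and only if they cut the edges of a common $4$-cycle.
\item[(F3)] The carrier $\cn_H$ is convex, hence connected. A split $K\ne H$ separates two vertices of $\cn_H$ if and only if it crosses $H$.
\end{itemize}

Let $\cd$ be a closed Condorcet domain, and put $\cv_{xy}=\{R\in\cd\mid xRy\}$. The unordered pair $xy$ is {\em fixed} if $\cv_{xy}$ or $\cv_{yx}$ is empty. Otherwise we call the partition $\{\cv_{xy},\cv_{yx}\}$ its {\em color}. By Theorem~\ref{thm:PS} and (F1), the colors are exactly the splits of $\Gamma_\cd$.

Let $E_H$ be the set of pairs of color $H$, viewed as a graph on $X$. Let $R^H$ be the relation obtained from $R$ by reversing the pairs in $E_H$, and put $R^{HK}=(R^H)^K$. The edges cut by $H$ are those of the form $RR^H$, so an order $R\in\cd$ lies in $\cn_H$ if and only if $R^H\in\cd$.

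\begin{lemma}\label{lem:realize}
Assign a linear order to each vertex of a median graph $\Gamma$, in such a way that the partitions induced by the non-fixed pairs are exactly the splits of $\Gamma$. Then these orders form a closed Condorcet domain whose graph is isomorphic to $\Gamma$.
\end{lemma}

\begin{proof}
By (F1), the assignment is injective, and betweenness of vertices corresponds to betweenness of orders. The median of three vertices lies on the majority side of every split, so its order is their majority relation.
\end{proof}

\begin{lemma}\label{lem:triple}
If $xy$ and $xz$ have crossing colors, then $yz$ has one of these two colors. Moreover, the restriction of $\cd$ to $\{x,y,z\}$ is a maximal Condorcet domain.
\end{lemma}

\begin{proof}
The restriction contains $yxz$, $zxy$, an order with $x$ first, and an order with $x$ last. A Condorcet domain contains at most two orders from each of the two cyclic triples. So the restriction is maximal, and it equals $\{yxz,zxy,xyz,zyx\}$ or $\{yxz,zxy,xzy,yzx\}$. In the first case $yz$ has the color of $xz$, and in the second that of $xy$.
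\end{proof}

\subsection{Segments and Simple Pairs}

A {\em segment} of a linear order is a non-empty set of consecutive elements. Two orders $\alpha,\beta$ on a set of $k\ge4$ elements form a {\em simple pair} if their only common segments are the singletons and the whole set. In other words, they differ by a simple permutation. Simple pairs exist for every $k\ge4$. If $(\alpha,\beta)$ is simple, so is $(\alpha,\bar\beta)$. The orders $\alpha,\beta,\bar\alpha,\bar\beta$ then have four different first elements, since otherwise $k-1$ elements would form a common segment.

A {\em module} of a graph is a set $B$ of vertices such that every other vertex is adjacent to all of $B$ or to none of it. Two edges $xy$ and $xz$ {\em force} each other if $yz$ is not an edge. The classes of the equivalence relation that this generates are the {\em forcing classes}.

\begin{theorem}[\citealp{Gallai67}]\label{thm:Gallai}
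Let $G$ be a graph with at least two vertices such that $G$ and its complement are connected. Then the maximal proper modules partition the vertices into at least four parts, and the quotient graph has only trivial modules. The edges joining different parts form one forcing class of $G$. The non-edges joining different parts form one forcing class of the complement.
\end{theorem}

\begin{lemma}\label{lem:segments}
Let $R,R'$ be linear orders on a set $C$ with $|C|\ge2$, and let $G$ be the graph of the pairs on which they differ.
\begin{itemize}
\item[a)] Every component of $G$ or of its complement is a common segment of $R$ and $R'$.
\item[b)] If $G$ and its complement are connected, the maximal proper modules of $G$ are common segments, and $R,R'$ order them by a simple pair.
\item[c)] If $(R,R')$ is simple, then $G$ and its complement are connected, and $G$ has a single forcing class.
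\end{itemize}
\end{lemma}

\begin{proof}
a) If $xz$ is an edge and $y$ lies between $x$ and $z$ in one of the orders, then $xy$ or $yz$ is an edge. For the complement, replace $R'$ by its reverse.

b) Let $B$ be a maximal proper module. An element outside $B$ lies between two elements of $B$ in $R$ if and only if it does so in $R'$. Hence the smallest segment containing $B$ is the same in both orders. It is a module, so it equals $B$ or $C$. In the second case the first element $x$ and the last element $y$ of $R$ lie in $B$. Outside $B$ there are a vertex $z$ adjacent to $B$ and a vertex $z'$ not adjacent to $B$. Then $yR'zR'x$ and $xR'z'R'y$, which is impossible. So $B$ is a common segment. The induced pair is simple because its common segments are modules of the quotient.

c) If $G$ or its complement were disconnected, its components would be singletons by a), and $R'$ would be $R$ or $\bar R$. So both are connected. By b) the maximal proper modules are singletons, and Theorem~\ref{thm:Gallai} applies.
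\end{proof}

\section{A Local Characterization of Maximality}

In Subsection~3.1 we describe three ways of adding an order to a closed Condorcet domain. In Subsection~3.2 we use them to classify the edges of maximal domains. In Subsection~3.3 we show that a domain admitting none of them is maximal.

\subsection{Three Ways to Enlarge a Domain}

Two pairs $xy$ and $xz$ of the same color $H$ are {\em linked} if $yz$ has a color that crosses $H$.

\begin{lemma}\label{lem:add}
Let $\cd$ be a closed Condorcet domain, let $R\in\cd$, and let $P$ be a linear order. Then $\cd\cup\{P\}$ is a Condorcet domain in each of the following cases:
\begin{itemize}
\item[(i)] $R\in\cn_H$, and $P$ arises from $R$ by reversing a set $A\subseteq E_H$ that is closed under links;
\item[(ii)] $R\in\cn_H\cap\cn_K$ with $H\ne K$, and $P=R^{HK}$;
\item[(iii)] $P$ arises from $R$ by reversing one fixed pair.
\end{itemize}
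\end{lemma}

\begin{proof}
Let $S,T\in\cd$, and put $M=\maj(P,S,T)$ and $Q=\maj(R,S,T)\in\cd$. We must show that $M$ has no $3$-cycle. Note that if $R\in\cn_H$ and $H$ separates $S$ from $T$, then $Q^H=\maj(R^H,S,T)\in\cd$. In that case $Q$ and $R$ lie in $\cn_H$ on the same side of $H$. By (F3), they differ only on pairs whose colors cross $H$.

(i) If $H$ does not separate $S$ from $T$, then $M=Q$. Otherwise $M$ arises from $Q$ by reversing $A$. Since $Q$ and $Q^H$ are linear, a $3$-cycle of $M$ contains a pair in $A$ and a pair in $E_H\setminus A$. These are not linked, so the third pair does not have a color crossing $H$. Thus $Q$ and $R$ agree on the three alternatives. Hence so do $M$ and $P$, a contradiction.

(ii) If $H$ does not separate $S$ from $T$, then $M=\maj(R^K,S,T)\in\cd$, and similarly for $K$. Otherwise $M=Q^{HK}$, where $Q^H$ and $Q^K$ are linear. So a $3$-cycle of $M$ contains a pair of color $H$ and a pair of color $K$. The orders $Q$ and $R$ agree on these two pairs. As $P$ is linear, they differ on the third. Its color therefore crosses $H$ and is different from $K$. This contradicts Lemma~\ref{lem:triple}.

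(iii) Here $M=Q$.
\end{proof}

If $\cd$ is maximal and $A\neq\emptyset$ in case (i), then $P\in\cd$, and therefore $A=E_H$. We use this repeatedly.

\subsection{The Edges of a Maximal Domain}

\begin{definition}
Let $\cd$ be a closed Condorcet domain.

A color $H$ is a {\em swap} if $E_H$ consists of all pairs joining two disjoint sets $B_1,B_2$, each of which is connected by pairs inside it whose colors cross $H$.

Two colors $H,K$ are {\em twins} if there are disjoint non-empty sets $B_1,\dots,B_k$ and a simple pair $(\alpha,\beta)$ of orders on $\{B_1,\dots,B_k\}$ with the following properties. The orders of $\cd$ rank these sets, one entirely above another, in exactly the four ways $\alpha,\beta,\bar\alpha,\bar\beta$. The pairs of color $H$ are those joining two sets on which $\alpha$ and $\beta$ differ, and the pairs of color $K$ are those joining two sets on which they agree.

In both cases the sets $B_i$ are the {\em blocks}, and their union is the {\em support}.
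\end{definition}

Twins cross each other. A swap that crosses no color consists of a single pair.

\medskip
\noindent{\bf Example 1.} The domain $\{abc,bac,cab,cba\}$ has two swaps, one with blocks $\{a\},\{b\}$ and one with blocks $\{a,b\},\{c\}$. The two colors of $\{abcd,bdac,dcba,cadb\}$ are twins. Both domains have the $4$-cycle as their graph.

\begin{theorem}\label{thm:edges}
In a maximal Condorcet domain, every color is a swap or one of two twins. Its blocks and its support are segments of every order in its carrier. Twins have the same carrier, and hence cross the same other colors.
\end{theorem}

\begin{proof}
Fix a color $H$ and an order $R\in\cn_H$. Call a pair {\em mobile} if it has a color crossing $H$. Let $C$ be a component of $E_H$ with $|C|\ge2$. By Lemma~\ref{lem:segments}a), it is a segment of every order in $\cn_H$. The pairs of color $H$ inside $C$ are closed under links, and reversing them in $R$ gives a linear order. So by Lemma~\ref{lem:add}(i), all of $E_H$ lies inside $C$.

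\smallskip
{\em Case 1: the graph of mobile pairs on $C$ is disconnected.} Its components are segments of every $S\in\cn_H$. Indeed, let $xz$ be a mobile pair in $C$, and let $y$ lie between $x$ and $z$ in $S$. By (F3), some $S'\in\cn_H$ on the same side of $H$ differs from $S$ on $xz$. It also differs from $S$ on $xy$ or $yz$, and that pair is mobile.

Since $E_H$ connects $C$, the orders $R$ and $R^H$ rank the components differently. So two components $B_1,B_2$ that are consecutive in $R$ appear in the opposite order in $R^H$. Exchanging them in $R$ gives a linear order, and the pairs joining them are closed under links. Hence these pairs make up $E_H$, and $H$ is a swap.

\smallskip
{\em Case 2: the graph of mobile pairs on $C$ is connected.} Now $E_H$ and its complement are both connected on $C$. Let the blocks be the maximal proper modules. By Lemma~\ref{lem:segments}b), they are segments of every order in $\cn_H$, and $R,R^H$ rank them by a simple pair $(\alpha,\beta)$. The pairs of color $H$ joining different blocks form a forcing class, so they are closed under links. Reversing them in $R$ gives a linear order. Hence they make up $E_H$.

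Let $A$ be the set of the remaining pairs that join different blocks. Some pair in $A$ is mobile, say of color $K$. If $xy$ has color $K$, $yz\in E_H$ and $xz\notin E_H$, then $xz$ has color $K$ by Lemma~\ref{lem:triple}. So Theorem~\ref{thm:Gallai} gives $A\subseteq E_K$.

To prove equality, use (F2) to choose $R$ on a $4$-cycle with colors $H$ and $K$. Reversing $A$ in $R$ gives a linear order, with the blocks ranked by $\bar\beta$. Suppose that $xy\in A$ is linked to $xz$, so that $xz\in E_K$ and $yz\notin E_K$. Then $z\in C$, because $C$ is a segment of both $R$ and $R^K$. Also $z$ is not in the block of $x$, since otherwise $yz\in A$. Thus $xz\in A$. So $A$ is closed under links, $A=E_K$, and $H,K$ are twins.

It remains to compare the carriers. For every $S\in\cn_H$ the relation $S^K$ is linear, since it only rearranges the blocks within the segment $C$. By Lemma~\ref{lem:add}(ii), membership in $\cn_K$ therefore spreads from $R$ along the edges of the connected set $\cn_H$. Hence $\cn_H\subseteq\cn_K$. Finally, $E_H$ connects the support $C$ of $K$. So $K$ also falls under Case~2, with $H$ as its twin, and $\cn_K\subseteq\cn_H$. The last assertion follows from (F3).
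\end{proof}

\begin{lemma}\label{lem:linked}
Let $H$ be a swap or a twin in a closed Condorcet domain. Then any two pairs of color $H$ are joined by a sequence of links.
\end{lemma}

\begin{proof}
For a swap, this follows from the connectedness of the two blocks. For a twin, consider a set containing one alternative from each block. On such a set, pairs of color $H$ are linked exactly when they force each other, so Lemma~\ref{lem:segments}c) joins all of them. The graph that they form is connected and has a connected complement. It is therefore not a star, and no vertex meets all its edges. Hence two such sets that differ in only one block share a pair of color $H$.
\end{proof}

\subsection{The Characterization}

We can now prove the first main result.

\begin{theorem}\label{thm:criterion}
A closed Condorcet domain $\cd$ is maximal if and only if the following conditions hold.
\begin{itemize}
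\item[\rm(M1)] Any two pairs of the same color are joined by a sequence of links.
\item[\rm(M2)] If $R,R^H,R^K\in\cd$ and $R^{HK}$ is a linear order, then $R^{HK}\in\cd$.
\item[\rm(M3)] No fixed pair is consecutive in an order of $\cd$.
\end{itemize}
\end{theorem}

\begin{proof}
A maximal domain satisfies (M1) by Theorem~\ref{thm:edges} and Lemma~\ref{lem:linked}. It satisfies (M2) and (M3) by Lemma~\ref{lem:add}(ii) and (iii).

Conversely, assume the three conditions, and suppose that $\cd$ is not maximal. By Theorem~\ref{thm:PS}, there is a closed Condorcet domain $\cd'\supsetneq\cd$. If $xy$ and $xz$ are linked in $\cd$, then $\cd$ and $\cd'$ have the same restriction to $\{x,y,z\}$ by Lemma~\ref{lem:triple}. So $xy$ and $xz$ have the same color in $\cd'$. By (M1), for each color $H$ of $\cd$, all pairs of $E_H$ have the same color in $\cd'$. No other pair has that color, because $\cd$ contains two orders that differ exactly on $E_H$.

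The connected graph $\Gamma_{\cd'}$ has an edge $RP$ with $R\in\cd$ and $P\notin\cd$. This edge reverses some pair that is consecutive in $R$. By (M3), the pair has a color $H$ in $\cd$, and so $P=R^H$.

Take a shortest path $R=R_0,R_1,\dots,R_j$ in $\Gamma_\cd$ from $R$ to the other side of $H$. For $i<j$, the order $R_i$ is between $R$ and $R_j$, and therefore
\[
R_i^H=\maj(P,R_i,R_j)\in\cd'.
\]
In particular, all these relations are linear. Now $R_{j-1}^H=R_j\in\cd$. Applying (M2) at $R_{j-1},\dots,R_1$ in turn gives $R_0^H\in\cd$. This contradicts $P\notin\cd$.
\end{proof}

Closedness, the colors and the three conditions can all be computed directly from the list of orders. This gives the following.

\begin{corollary}\label{cor:poly}
Whether a given set $\cd$ of linear orders on $X$ is a maximal Condorcet domain can be decided in time polynomial in $|\cd|$ and $|X|$.
\end{corollary}

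The next corollary is used in both of the remaining sections.

\begin{corollary}\label{cor:tools}
Let $\cd$ be a maximal Condorcet domain.
\begin{itemize}
\item[a)] If $K$ crosses $H$ and a block $B$ of $H$ contains a pair of color $K$, then $B$ contains the support of $K$.
\item[b)] If $\Gamma_\cd$ is the covering graph of a distributive lattice, then no pair is fixed.
\end{itemize}
\end{corollary}

\begin{proof}
a) By (F2), $B$ is a segment at both ends of some edge of color $K$. So if $x,y\in B$, $z\notin B$ and $xz\in E_K$, then $yz\in E_K$. Hence the pairs of color $K$ inside $B$ are closed under links, and (M1) applies.

b) Every split separates the bottom $R$ of the lattice from its top $S$. By (M3), $S$ reverses all pairs that are consecutive in $R$. Thus $S=\bar R$.
\end{proof}

A domain is {\em symmetric} if it contains the reverse of each of its orders. It is {\em indecomposable} if no set $B$ with $1<|B|<|X|$ is a segment of all its orders. The following statement was conjectured by \citet{KS23}, who identified the role of simple permutations in the maximal domains of size four.

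\begin{corollary}
An indecomposable symmetric maximal Condorcet domain on at least three alternatives has the form $\{\alpha,\beta,\bar\alpha,\bar\beta\}$ for a simple pair $(\alpha,\beta)$.
\end{corollary}

\begin{proof}
Reversal exchanges the two sides of every color, so any two colors cross. Hence $\Gamma_\cd$ is a hypercube, and every carrier is all of $\cd$. By Theorem~\ref{thm:edges} and indecomposability, every color has support $X$ and singleton blocks. As $|X|\ge3$, it is a twin, and the two twins use up all pairs.
\end{proof}

\noindent{\bf Relation to the literature.}
If $\Gamma_\cd$ is a tree, there are no links, and (M1) says that every edge reverses one pair. Then (M2) says that the pairs of adjacent edges intersect, which excludes vertices of degree three. Finally, (M3) says that the two ends of the resulting chain are reverses of each other. These are the theorems of \citet{PS19} on trees and on pairwise concatenation. Cases (i) and (ii) of Lemma~\ref{lem:add} extend the enlargements used in their proofs.

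If $\cd$ is connected and ample, (M1) and (M3) hold trivially, and (M2) is the criterion of \citet[Theorem~1.7]{GP26} for linear orders. Their result covers all finite Coxeter groups, which we do not consider. For linear orders, Theorem~\ref{thm:criterion} removes both of their hypotheses.

\section{Recognizing the Graphs of Maximal Condorcet Domains}

Call a graph {\em realizable} if it is isomorphic to $\Gamma_\cd$ for a maximal Condorcet domain $\cd$, on any set of alternatives. In this section we prove that realizability is NP-complete. Subsection~4.1 identifies lattices whose realizations all come from reduced words. Subsection~4.2 encodes a satisfiability problem in such a lattice, and Subsection~4.3 proves the encoding correct.

\subsection{Words and Heaps}

Place the alternatives at consecutive half-integer positions. A {\em word} is a sequence of integers, where the letter $i$ exchanges the occupants of the positions $i\pm\frac12$. A word is {\em reduced} if it exchanges no two alternatives twice. It is {\em complete} on a range of positions if it acts within that range and exchanges every two of its occupants exactly once. Every reduced word acting within a range extends to a complete one.

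The {\em heap} $\Pi(w)$ is the partial order on the occurrences of letters in $w$ generated by putting an occurrence below each later one whose value differs from it by at most $1$. For a poset $\Pi$, let $J(\Pi)$ be the covering graph of its lattice of down-sets. This is a median graph. Its splits correspond to the elements of $\Pi$, and two splits cross exactly when the elements are incomparable.

\begin{proposition}[\citealp{GR08}; see also \citealp{Abello91}]\label{prop:GR}
Let $w$ be a complete word. The orders obtained by performing the letters in a down-set of $\Pi(w)$ form a maximal Condorcet domain with graph $J(\Pi(w))$.
\end{proposition}

A realizable lattice need not arise in this way. The next lemma uses the gaps between triangular numbers to exclude all other realizations.

\begin{lemma}\label{lem:count}
Let $\Pi$ be a poset with $\binom n2$ elements. Suppose that at most $m$ of them are incomparable with some element, where $m^3<n$. Suppose also that for any two incomparable elements, some third element is comparable with exactly one of them. If $J(\Pi)$ is realizable, there is a labeling $\ell\colon\Pi\to\mathbb Z$ such that
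\begin{itemize}
\item[\rm(L1)] the labels of incomparable elements differ by at least $2$;
\item[\rm(L2)] if one element covers another, their labels differ by exactly $1$;
\item[\rm(L3)] the labels along any linear extension form a reduced word.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cd$ be a maximal domain on $X$ with graph $J(\Pi)$. Twins cross the same other colors, so by the second hypothesis there are none. All colors are therefore swaps. Those that cross nothing are single pairs.

Let $H$ be one of the at most $m$ other colors. By Corollary~\ref{cor:tools}a), an alternative in its support either forms a singleton block of $H$ or lies in the strictly smaller support of a color crossing $H$. By induction, it forms a singleton block of one of these at most $m$ colors. So the support of $H$ has at most $2m$ elements, and $|E_H|\le m^2$. No pair is fixed, by Corollary~\ref{cor:tools}b). Hence
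\[
\binom n2\le\sum_H|E_H|=\binom{|X|}2\le\binom n2+m^3<\binom{n+1}2 .
\]
It follows that $|X|=n$ and that every color is a single pair.

By Lemma~\ref{lem:triple}, crossing colors now have disjoint pairs. So by (F3), the pair of a color $H$ occupies the same two positions throughout $\cn_H$. Let $\ell(H)$ be the letter that exchanges these positions. Disjointness and (F2) give (L1). If one color covers another, they have edges at a common vertex but do not cross. By (M2) their pairs intersect, which gives (L2). A linear extension is a path that uses every color once, which gives (L3).
\end{proof}

\subsection{The Construction}

We reduce from the following problem, which is NP-complete by \citet{DD20}. There are variables $1,\dots,v$ and $q$ clauses. Each clause is a set of three variables, and each variable lies in four clauses. The question is whether there are signs $\varepsilon_1,\dots,\varepsilon_v\in\{1,-1\}$ that are not all equal on any clause. If so, we call the instance {\em satisfiable}. Put
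\[
N=4q,\qquad \kappa=v+3(N+2)^2,\qquad m=\binom{2\kappa+4}{2},\qquad \lambda=m^3,\qquad n=2\lambda+2 .
\]

The $2N$ positions between $-N$ and $N$ are called {\em inner}. We divide them into $2q$ consecutive groups of four. For the $k$th clause, write $a=4k-3$, $b=4k-2$ and $c=4k-1$. These letters act on one group, and their negatives act on its mirror image. We define words $U_1,\dots,U_{\kappa-N}$ on the inner positions in three stages.

\begin{enumerate}
\item For each clause $\{h,i,j\}$ with $h<i<j$, put its letter $a$ into $U_h$, its letter $-b$ into $U_i$, and its letter $a$ into $U_j$. Each of $U_1,\dots,U_v$ thus has four letters, whose absolute values differ pairwise by at least $2$.
\item The next $9q$ words have one letter each. For each clause in turn, they spell $cbcbabcab$.
\item Fix a word that, once all groups have been reversed, exchanges every two inner alternatives from different groups exactly once and exchanges nothing else. The next words spell it, again with one letter each. All remaining words $U_i$ are empty.
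\end{enumerate}
The $U_i$ have $\binom{2N}2$ letters in total, and $U_i$ is empty for $i>v+2N^2$.

Let $A_r$ be the word $1,2,\dots,r,-1,-2,\dots,-r$, and let $A_r^*$ be its reverse. Put
\[
T_r=A_r^*\,0\,A_r,\qquad Z_r=-r,\dots,r-1,r,r-1,\dots,-r .
\]
Each of $T_r$ and $Z_r$ transposes the occupants of the positions $\pm(r+\frac12)$. It exchanges them exactly once with each other and with every alternative between them, and it returns the latter alternatives to their places. Define
\[
W=Z_\lambda Z_{\lambda-1}\cdots Z_{\kappa+1}\;T_\kappa\,U_1\,T_{\kappa-1}\,U_2\cdots U_{\kappa-N}\,T_N
\qquad\text{and}\qquad \Pi=\Pi(W).
\]
The word $W$ has $\binom n2$ letters. A word of this form is complete on its $n$ positions if and only if $U_1U_2\cdots U_{\kappa-N}$ is complete on the inner ones. The words $Z_r$ serve only as padding for Lemma~\ref{lem:count}; they follow the relay pattern of \citet{SWW21}.

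The heap $\Pi$ has a simple shape. The central zeros of $T_\kappa,\dots,T_N$ are comparable with all elements, and they cut $\Pi$ into the following pieces.

\begin{itemize}
\item The first piece consists of the long chain $Z_\lambda\cdots Z_{\kappa+1},-\kappa,\dots,-1$ and the short chain $\kappa,\dots,1$. The short chain lies above the middle letter of $Z_{\kappa+1}$.
\item The $i$th {\em round} is $A_rU_iA_{r-1}^*$, where $r=\kappa-i+1$. It consists of two chains, with letters $1,\dots,r,\dots,1$ and $-1,\dots,-r,\dots,-1$, and of the {\em inserted} letters of $U_i$. An inserted letter $j>0$ covers the first $j+1$ and is covered by the second $j+1$ of the positive chain. It is incomparable with the elements between these two, with the negative chain, and with the other inserted letters. The case $j<0$ is symmetric. An inserted $0$ lies above the first and below the last element of both chains, and is incomparable with their other elements. If $U_i$ is not empty, then $r>(N+2)^2$.
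\item The last piece is $A_N$, which consists of two chains.
\end{itemize}

Thus $\Pi$ is a union of six chains. So $J(\Pi)$ has at most $(|\Pi|+1)^6$ vertices, has degrees at most $12$, and can be constructed in polynomial time.

\begin{lemma}\label{lem:hyp}
The poset $\Pi$ satisfies the hypotheses of Lemma~\ref{lem:count}.
\end{lemma}

\begin{proof}
The letters before $Z_{\kappa+1}$ are comparable with all elements. There are $m$ other letters, and $m^3<n$.

Let $p,p'$ be incomparable, and hence in the same piece. Suppose first that both are inserted, with letters $j,j'$ where $|j|<|j'|$. Then a chain element of that round with letter $j'$ is comparable with $p'$ and not with $p$. Otherwise we may assume that $p'$ lies on one of the two chains, and in the first piece on the long one. By the description above, $p$ is incomparable with at least two elements of this chain. One of them differs from $p'$, and it is comparable with $p'$.
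\end{proof}

\subsection{Correctness of the Construction}

For a word $U$, let $-U$ be obtained by negating all its letters.

\begin{lemma}\label{lem:yes}
If the instance is satisfiable, then $J(\Pi)$ is realizable.
\end{lemma}

\begin{proof}
Replacing any $U_i$ by $-U_i$ gives an isomorphic heap: interchange the two chains of that round. By Proposition~\ref{prop:GR}, it suffices to choose signs for the $U_i$ that make their concatenation complete.

In Stage~1, use satisfying signs $\varepsilon_i$. A clause $\{h,i,j\}$ then contributes $\varepsilon_ha$, $-\varepsilon_ib$, $\varepsilon_ja$. As the three signs are not all equal, the word $aba$ is divided between the two mirror-image groups in one of the three ways in the first column below. In Stage~2, give the listed letters of $cbcbabcab$ to the first group and the others to the second.
\[
\begin{array}{c|c|c|c}
\text{division of }aba&\text{letters no.}&\text{first group}&\text{second group}\\\hline
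aba\mid\emptyset&1,2,8&aba\,cba&cbabcb\\
ab\mid a&1,2,5,6&ab\,cbab&a\,cbcab\\
a\mid ba&1,4,5,7,9&a\,cbacb&ba\,bcba
\end{array}
\]
Each of the six resulting words has six letters and reverses its group, so it is complete on that group. Stage~3, with its signs unchanged, exchanges the remaining pairs.
\end{proof}

For the converse we need a familiar property of reduced words. In a word whose consecutive letters differ by $1$, a {\em run} is a maximal monotone factor.

\begin{lemma}\label{lem:zigzag}
Consider a reduced word with positive letters, in which consecutive letters differ by $1$. If it begins with $1,2,\dots,e,e-1$, then all letters after the $e$th are smaller than $e$. In particular, it has at most $\binom{e+1}2$ letters.
\end{lemma}

\begin{proof}
In a factor $i,\dots,j,\dots,i,\dots,j$ with $i\ne j$ and three monotone parts, the first and last letters exchange the same two alternatives. So if a run is no longer than the preceding run, the following run is strictly shorter than it. As all letters are positive, the second run is no longer than the first. From then on the lengths strictly decrease, so $e$ is not reached again. The word therefore acts on only $e+1$ positions.
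\end{proof}

\begin{lemma}\label{lem:no}
If $J(\Pi)$ is realizable, then the instance is satisfiable.
\end{lemma}

\begin{proof}
Take a labeling $\ell$ from Lemmas~\ref{lem:count} and~\ref{lem:hyp}. Add a constant so that the zero of $T_\kappa$ has label $0$. We show by induction that, for each $i\le v$, there is a sign $\varepsilon_i$ such that every label in the $i$th round is $\varepsilon_i$ times the corresponding letter, and the zero after that round has label $0$.

Let $p_1<\dots<p_{2r-1}$ and $p'_1<\dots<p'_{2r-1}$ be the positive and negative chains of the round. The elements $p_1,p_1'$ are incomparable and cover an element with label $0$. So their labels are $\varepsilon_i$ and $-\varepsilon_i$ for some sign $\varepsilon_i$. By symmetry, take $\varepsilon_i=1$. Every $p_h$ is incomparable with $p_1'$, so its label is not $0$. By (L2), all $\ell(p_h)$ are positive. Likewise all $\ell(p'_h)$ are negative. The next zero covers the tops of both chains. Hence its label is $0$, and $\ell(p_{2r-1})=1$.

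Let the labels along the positive chain turn for the first time at $p_e$ and for the last time at $p_{2r-e'}$. These elements have labels $e$ and $e'$, and $e,e'\le r$. No inserted letter of the round lies below $p_{2r-N-1}$. So $p_1,\dots,p_{2r-N-1}$ are consecutive in some linear extension, and their labels form a reduced word. Since $r>(N+2)^2$, Lemma~\ref{lem:zigzag} gives $e>N+1$ and
\[
\ell(p_h)<e\quad\text{for } e<h\le 2r-N-1 .
\]
Reading the chain from the top gives in the same way $e'>N+1$ and
\[
\ell(p_h)<e'\quad\text{for } N+1\le h<2r-e' .
\]
If $e<2r-e'$, these inequalities give both $e'<e$ and $e<e'$. Hence $e=e'=r$, and the labels of the chain are $1,\dots,r,\dots,1$.

An inserted letter $j>0$ covers $p_{j+1}$ and is incomparable with $p_{j+2}$. So its label is $j$. The same arguments apply on the negative side, which completes the induction.

By (L3), the word $(\varepsilon_1U_1)T_{\kappa-1}(\varepsilon_2U_2)\cdots T_{\kappa-v+1}(\varepsilon_vU_v)$ is reduced. The words $T_r$ return the inner alternatives to their places, so $(\varepsilon_1U_1)\cdots(\varepsilon_vU_v)$ is reduced too. Suppose that the variables of some clause all had the same sign $\varepsilon$. Then its letter $\varepsilon a$ would occur twice in this word, while $\varepsilon(a-1)$ and $\varepsilon(a+1)$ would not occur at all. The same pair would be exchanged twice, a contradiction.
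\end{proof}

Membership in NP rests on the following bound, which is proved in the appendix. We have not tried to optimize the exponent.

\begin{proposition}\label{prop:small}
A realizable graph with $t$ vertices is the graph of a maximal Condorcet domain on $O(t^7)$ alternatives.
\end{proposition}

We arrive at the second main result.

\begin{theorem}\label{thm:NP}
It is NP-complete to decide whether a median graph, given by its vertices and edges, is the graph of a maximal Condorcet domain. This remains true for covering graphs of distributive lattices with all degrees at most $12$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:yes} and~\ref{lem:no} give NP-hardness. By Proposition~\ref{prop:small}, a realizable graph has a certificate of polynomial size, namely an order for each vertex. By Corollary~\ref{cor:poly}, one can check in polynomial time that these orders form a maximal Condorcet domain with the given graph.
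\end{proof}

\section{The Sizes of Maximal Condorcet Domains}

Although realizable graphs are hard to recognize, their possible numbers of vertices can be listed. We begin with the small graphs. Throughout, $n=|X|$.

\begin{lemma}\label{lem:smallsizes}
Let $\cd$ be a maximal Condorcet domain with $t\le7$ orders. Then $t=4$, or $(t,n)$ is one of $(1,1)$, $(2,2)$, $(7,4)$.
\end{lemma}

\begin{proof}
A median graph with at most seven vertices is a tree, a $4$-cycle with at most three bridges, a $2\times3$ grid with at most one bridge, or two $4$-cycles with a common vertex. The color of a bridge is a single pair. By (M3), if $n\ge2$, every alternative lies in a non-fixed pair.

By Theorem~\ref{thm:edges}, Corollary~\ref{cor:tools}a) and Lemma~\ref{lem:triple}, a $4$-cycle whose colors cross no further color is of one of three kinds:
\begin{itemize}
\item[(A)] its colors are two disjoint single pairs;
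\item[(B)] it arranges a segment $\{x,y,z\}$ as $xyz$, $yxz$, $zxy$, $zyx$;
\item[(C)] its colors are twins.
\end{itemize}
If twins $H,K$ have support $X$, then $S^H$ is linear for every $S\in\cd$. By (M2) and connectedness, $\cn_H=\cd$. So in kind (C) the support can be $X$ only if $t=4$.

\smallskip
{\em Trees.} As noted at the end of Section~3, the tree is a chain with $t=\binom n2+1$.

\smallskip
{\em One $4$-cycle.} Consider the pairs that are consecutive in some order on the cycle and have neither of its colors. By (M3), each needs its own bridge. In kind (A), let $ab$ be the upper and $cd$ the lower pair. If nothing lies between them, we get the four pairs $ac,ad,bc,bd$. Otherwise we get $ax,bx,yc,yd$, where $x$ follows $\{a,b\}$ and $y$ precedes $\{c,d\}$. Both are impossible. In kind (C) with support different from $X$, an alternative next to the support again gives four pairs. In kind (B), either $n=3$ and $t=4$, or an alternative next to the segment gives three pairs. These use up all the bridges, so $(t,n)=(7,4)$.

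\smallskip
{\em The grid.} Here a color $H$ crosses two colors $K_1,K_2$ that do not cross each other. There are thus no twins.

Suppose first that $H$ is a single pair. It is a segment of all six orders of the grid, and we treat it as one item, the other alternatives being items on their own. Then $K_1$ and $K_2$ each exchange two consecutive items, and by (M2) they share an item. So three consecutive items appear as $uvw$, $vuw$, $vwu$. Every pair joining $v$ to $w$ needs a bridge. Hence $v$ and $w$ are single alternatives and $t=7$. A further item next to the three would need a second bridge. So $u$ is the pair of $H$, and $n=4$.

Otherwise a block $B$ of $H$ contains the support of $K_1$, say. It also contains that of $K_2$. For if not, it contains no pair of color $K_2$ by Corollary~\ref{cor:tools}a), and $R^{K_1K_2}$ is linear at a middle vertex $R$ of the grid, contrary to (M2). It follows that $K_1,K_2$ are intersecting single pairs, and that the other block of $H$ is a singleton. So $B$ appears as $uvw$, $vuw$, $vwu$. The pair $vw$ needs the bridge, and again $(t,n)=(7,4)$.

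\smallskip
{\em Two $4$-cycles with a common vertex.} No pair is fixed, by Corollary~\ref{cor:tools}b). Suppose that one cycle is of kind (C), and choose $x$ outside its support. All pairs containing $x$ have colors of the other cycle, and there are at least four of them. So the other cycle is of kind (C) with support $X$, which is impossible. Hence each cycle accounts for two or three pairs. Thus $4\le\binom n2\le6$, and $(t,n)=(7,4)$.
\end{proof}

\begin{theorem}\label{thm:sizes}
A maximal Condorcet domain with $t\ge1$ orders exists if and only if $t\notin\{3,5,6\}$. The sizes $1$, $2$ and $7$ occur only on $1$, $2$ and $4$ alternatives, respectively. The size $t=4$ and every size $t\ge8$ occur on $n$ alternatives for all $n\ge\max\{9,t-2\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:smallsizes}, only existence remains to be shown. The sizes $1$ and $2$ are trivial, and \citet{PS19} give a chain of size $7$. For a simple pair, the domain $\{\alpha,\beta,\bar\alpha,\bar\beta\}$ is maximal by Lemma~\ref{lem:linked} and Theorem~\ref{thm:criterion}. The same holds for the domain of size $8$ obtained by replacing one alternative by two consecutive ones, in both possible orders. These two constructions are known \citep{DK13,KS23}.

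Let $t\ge9$. Take a simple pair $(\gamma,\delta)$ on a set $Y$ of $n-5$ alternatives. Write $\gamma=\gamma_1\gamma_2$, where $\gamma_1$ has $t-8$ elements. Both parts are non-empty. With four new alternatives, put
\[
\alpha=a\,\gamma_1\,b\,\gamma_2\,d\,c,\qquad \beta=b\,c\,\delta\,a\,d .
\]
This pair is simple. A common segment containing two of $a,b,c,d$ contains all four, because $(abdc,bcad)$ is simple, and so it contains everything. A common segment containing two elements of $Y$ contains $Y$, hence $b$, hence $c$, and so again everything. The only remaining candidate is $\{a,y\}$ with $y$ first in $\gamma$ and last in $\delta$. No such $y$ exists, since $(\gamma,\delta)$ is simple.

Add one more alternative $x$ at the top of each of $\alpha,\beta,\bar\alpha,\bar\beta$. Then let $x$ descend one step at a time: past $a\gamma_1$ in $\alpha$, past $b$ in $\beta$, past $c$ in $\bar\alpha$, and past $d$ in $\bar\beta$. This gives $4+(t-7)+3=t$ orders. No alternative is passed twice. So by Lemma~\ref{lem:realize}, the orders form a closed Condorcet domain whose graph is a $4$-cycle with a path attached at each vertex.

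The colors of the cycle are twins and all others are single pairs, so (M1) holds. Two adjacent edges that do not both lie on the cycle produce a $3$-cycle through $x$ when their pairs are reversed together. At a vertex of the cycle this is because $\alpha,\beta,\bar\alpha,\bar\beta$ have different first elements. So (M2) holds. Finally, every fixed pair contains $x$, and the four descents stop just above $b$, $c$, $d$ and $a$, respectively. Each of these is passed by $x$ on another path, so (M3) holds.
\end{proof}

\appendix
\section*{Appendix: Remaining Proof}

We prove Proposition~\ref{prop:small}. The idea is that a domain with few orders can have many alternatives only if some twins have many singleton blocks. We then replace their simple pair by a shorter one.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We may assume $t>4$. Among the maximal domains with the given graph, choose $\cd$ with $|X|$ minimal. A {\em move} is a swap or a pair of twins. There are fewer than $t$ moves, since every split cuts an edge of a spanning tree. Each non-fixed pair belongs to exactly one move, and the pairs of a move are those joining two of its blocks.

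\smallskip
{\em Step 1: marking alternatives.} A move $\mu$ has fewer than $t$ blocks that are not singletons. Indeed, by (M3), such a block contains a pair $xy$ of another move $\nu$. No alternative $z$ in a different block of $\mu$ lies in the support of $\nu$, since otherwise $zx$ or $zy$ would belong to both moves. So different blocks give different moves $\nu$.

For twins $\mu$, let $S_\mu$ be the set of alternatives that form singleton blocks. Two such sets share at most one element. We mark
\begin{enumerate}
\item the alternatives that lie in two sets $S_\mu$;
\item both members of each pair that is consecutive in some order and lies in no $S_\mu$;
\item the members of one $3$-cycle of $R^{HK}$, whenever $R,R^H,R^K\in\cd$ and $R^{HK}$ is not linear.
\end{enumerate}
A pair as in item~2 belongs to a swap or meets a non-singleton block of its move. In a given order, each block meets at most two consecutive pairs of its move. Hence $O(t^3)$ alternatives are marked in all. Every unmarked alternative lies in exactly one $S_\mu$, and its immediate neighbors in every order lie in the same $S_\mu$.

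Fix twins $\mu=\{H,K\}$ with simple pair $(\alpha,\beta)$, and let $F$ be the set of unmarked elements of $S_\mu$. It suffices to prove $|F|=O(t^6)$. Note that $F$ is not the whole support of $\mu$, since otherwise $F=X$ and $t=4$.

Call the maximal segments of $\alpha$ consisting of elements of $F$ {\em columns}, and those of $\beta$ {\em rows}. There are $O(t^3)$ of each. In any order of $\cd$ that ranks the blocks by $\alpha$ or $\bar\alpha$, each column is a segment. Its one or two neighbors are marked elements of $S_\mu$, and they are the same as in $\alpha$. The same holds for rows and $\beta$. A {\em cell} is a non-empty intersection of a column and a row. For $x\notin F$ and $f\in F$, the set $\cv_{xf}$ thus depends only on the cell of $f$.

\smallskip
{\em Step 2: a new simple pair.} A cell that is both a whole column and a whole row is a singleton, by simplicity. We keep these cells and all blocks outside $F$. Every other cell $Z$ is replaced by five {\em copies} $(Z,1),\dots,(Z,5)$. Let $\rho$ be the simple permutation with values $2,5,3,1,4$. Obtain $\tilde\alpha$ from $\alpha$ by listing the copies $(Z,i)$ in each column by increasing $i$. Obtain $\tilde\beta$ from $\beta$ by listing those in each row by increasing $\rho(i)$. Ties are broken arbitrarily.

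We claim that $(\tilde\alpha,\tilde\beta)$ is simple. Let $I$ be a common segment with at least two elements. If $I$ contains two copies of a cell, it contains all five, because $\rho$ is simple. It then contains at least three copies, and hence all copies, of every cell in the same row or column.

Now suppose that $I$ contains $(Z,i)$ and an element $e$ that is not a copy of $Z$. There are three cases.
\begin{itemize}
\item The element $e$ is outside the row and the column of $Z$. In at least one of the two orders, $(Z,i)$ is neither the first nor the last copy of $Z$. In that order, a second copy lies between $(Z,i)$ and $e$.
\item The element $e=(Z',i')$ is in the same row. A second copy of $Z$ or $Z'$ lies between the two in $\tilde\alpha$, unless $\{i,i'\}=\{1,5\}$. In that case $(Z,3)$ lies between them in $\tilde\beta$.
\item The element $e=(Z',i')$ is in the same column. A second copy of $Z$ or $Z'$ lies between the two in $\tilde\beta$, unless $\{i,i'\}=\{2,4\}$. In that case $(Z,3)$ lies between them in $\tilde\alpha$.
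\end{itemize}
So whenever $I$ contains a copy, it contains its whole row and its whole column. Undoing the replacement turns $I$ into a common segment of $\alpha$ and $\beta$ with at least two elements. This segment is everything, and the claim follows.

\smallskip
{\em Step 3: a new maximal domain.} In each order of $\cd$, substitute the new columns or rows for the old ones, reversed where appropriate. For $x\notin F$, each copy inherits the set $\cv_{xf}$ of its cell. The pairs joining different new blocks of $\mu$ induce the splits $H$ and $K$. By Lemma~\ref{lem:realize}, we obtain a closed Condorcet domain $\tilde\cd$ with the same graph, in which $H$ and $K$ are again twins.

Condition (M2) holds in $\tilde\cd$ because the marked $3$-cycles are unchanged. Condition (M3) holds because every new consecutive pair joins two singleton blocks of $\mu$. For (M1), it suffices by Lemma~\ref{lem:linked} to show that every move $\nu\ne\mu$ remains a swap or a pair of twins.

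Take an edge whose color belongs to $\nu$. Its two ends rank the blocks of $\mu$ in the same way, say by $\alpha$. A column together with a marked neighbor is a common segment of the two ends, and all its pairs belong to $\mu$. So this set is disjoint from the support of $\nu$ or lies in one block of $\nu$. Moreover, at most one block of $\nu$ meets $F$. Put each copy into the block of $\nu$ that contains its cell, if there is one. Then the pairs of $\nu$ are still exactly those joining different blocks, with the same colors. In particular, twins remain twins.

If $\nu$ is a swap, we must check that a block $B$ meeting $F$ stays connected by pairs whose colors cross $\nu$. By Theorem~\ref{thm:edges}, either both or neither of $H,K$ cross $\nu$. Hence each cell in $B$ is a module of the graph of these pairs, before and after the replacement. Contracting the cells gives the same connected graph in both cases. This graph has at least two vertices, because $B$ contains a marked element. So $B$ stays connected.

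By Theorem~\ref{thm:criterion}, $\tilde\cd$ is maximal. By the minimality of $|X|$, the size of $F$ is at most five times the number of cells. Thus $|F|=O(t^6)$ and $|X|=O(t^7)$.
\end{proof}

\end{document}
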